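\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\Crit{\operatorname{Crit}}
\def\Rat{\operatorname{Rat}}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Hyperbolic maps near a Misiurewicz map]
{A simple proof that Misiurewicz maps with non-empty Fatou set are density points of hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aspenberg's theorem that hyperbolic maps have Lebesgue density one at every rational Misiurewicz map with non-empty Fatou set. It uses no holomorphic motions, quasiconformal rigidity or parameter distortion estimates.
\end{abstract}

\maketitle

\section{Introduction}

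In \cite{A2}, Aspenberg proved that hyperbolic maps have Lebesgue density one at any rational Misiurewicz map whose Fatou set is non-empty. This generalised a result of Rivera-Letelier \cite{RL} on the polynomials $z^d+c$. Here we give a simpler proof of Aspenberg's theorem in its full generality. Critical points may be multiple, may be mapped to one another, and may have infinite orbits.

The proof in \cite{A2} marks the critical points by a branched change of parameters and compares their orbits with a holomorphic motion of the postcritical set. Its two main inputs are taken from earlier work (see \cite{A1}). One is the instability of Misiurewicz maps, which rests on quasiconformal rigidity. The other is a distortion estimate for critical orbits over Whitney disks in the parameter space. The same scheme is used for entire functions in \cite{AC}. For slowly recurrent Collet--Eckmann maps, density is proved in \cite{ABC} by parameter exclusion and Levin's transversality theorem \cite{L2}, in families where the critical multiplicities are fixed.

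Several definitions of a Misiurewicz map are in use, so let us fix one. We write $J(f)$, $F(f)$ and $\Crit(f)$ for the Julia set, the Fatou set and the critical set of $f$, and $\omega(z)$ for the $\omega$-limit set of $z$. Attracting cycles include superattracting ones. A map is \emph{hyperbolic} if all its critical orbits converge to attracting cycles.

\begin{Def}
We call a rational map $f$ a \emph{Misiurewicz map} if it is not hyperbolic, none of its cycles is parabolic, and $\omega(c)$ contains no critical point whenever $c\in\Crit(f)\cap J(f)$.
\end{Def}

In \cite{A2} the last condition is imposed on all critical points, so every map considered there is covered. Let $\Rat_d$ be the complex manifold of rational maps of degree $d\geq 2$.

\begin{Main}[Aspenberg]\label{mainthm}
Let $f\in\Rat_d$ be a Misiurewicz map with $J(f)\neq\hat\C$. Then the set of hyperbolic maps in $\Rat_d$ has Lebesgue density one at $f$.
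\end{Main}

Consider a holomorphic family $f_a\in\Rat_d$, defined for $a$ near $0\in\C^m$, with $f_0=f$. Its tangent vectors at $f$ are the functions
\[
\dot f_a(z)=\frac{d}{dt}\Big|_{t=0}f_{ta}(z),\qquad a\in\C^m,
\]
which depend linearly on $a$. We prove the following more precise statement.

\begin{Main}\label{familythm}
Let $f$ be as in Theorem \ref{mainthm}. There are non-zero linear functionals $L_c$ on the tangent space $T_f\Rat_d$, one for each $c\in\Crit(f)\cap J(f)$, with the following property. If $f_a$ is a holomorphic family through $f$ and none of the linear forms $a\mapsto L_c(\dot f_a)$ is identically zero, then the set of $a$ for which $f_a$ is hyperbolic has Lebesgue density one at $0$.
\end{Main}

Taking the family to be a chart of $\Rat_d$ gives Theorem \ref{mainthm}. Taking $m=1$ gives density one in every disk whose direction avoids finitely many hyperplanes. In particular this holds for almost every direction, which is the second theorem of \cite{A2}.

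The idea is to magnify the whole parameter ball of radius $r$ to unit size and let $r\to0$. Suitable iterates of the critical points then converge, along a subsequence, to non-constant holomorphic functions of the parameter. Such a function takes almost every parameter into $F(f)$, whatever its distortion may be. So we need only an upper bound, to apply Montel's theorem, and one derivative at the origin. Moreover, the splitting of a critical point does not affect the critical values to first order, so critical points need not be marked. Beyond textbook material, including Sullivan's description of the Fatou set, we quote only Ma\~n\'e's theorem. Both are also used in \cite{A2}.

The plan of passing to a large scale and using that $J(f)$ has zero area is that of \cite{A2}. Rescaling limits of critical orbits go back to Tan Lei \cite{T}. The closest use of them is Kawahira's proof \cite{K} of the similarity theorems of \cite{T,RL} for quadratic polynomials, which relies on a holomorphic motion and quotes transversality. Lemma \ref{area} is well known, and its proof is the usual density point argument (compare \cite[Theorem 3.9]{Mc}). Lemma \ref{transv} is a special case of Levin's theorem \cite{L2}. We prove it by the method of Levin \cite{L1,L2} and Makienko \cite{Mak}, which is based on Thurston's contraction principle \cite{DH}. The proof is short here because the remainder in Levin's identity for the Cauchy kernel can be used directly as a tangent vector to $\Rat_d$, with no need for special coordinates.

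\section{Preliminary lemmas}

We use Ma\~n\'e's theorem in the following form; see \cite{M,ST}.

\begin{Thm}[Ma\~n\'e]\label{mane}
Let $f\in\Rat_d$ have no parabolic cycle and no critical point $c\in J(f)$ with $c\in\omega(c)$. Then $f$ has no Siegel disks or Herman rings. If $\Lambda\subset J(f)$ is compact, $f(\Lambda)\subset\Lambda$ and $\Lambda\cap\Crit(f)=\emptyset$, then there are $\kappa>0$ and $\lambda>1$ such that, in the spherical metric, $\|Df^n\|\geq\kappa\lambda^n$ on $\Lambda$ for all $n\geq0$.
\end{Thm}

Fix $f$ as in Theorem \ref{mainthm} and a holomorphic family $f_a$ through $f$. Put $J=J(f)$ and $F=F(f)$. Since $J\neq\hat\C$, it is nowhere dense. By Theorem \ref{mane}, Sullivan's theorem that every Fatou component is eventually periodic, and the classification of periodic components (see \cite{Mi}), $F$ is the union of the basins of finitely many attracting cycles. After conjugating all maps by one M\"obius transformation, we may assume that $\infty$ lies on one of these cycles. Then $J$ is a compact subset of $\C$, and $f_a(z)$ is finite and holomorphic for $(z,a)$ near $J\times\{0\}$. From now on distances and derivatives are Euclidean.

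Call a point $v\in J$ \emph{expanding} if the closure of $\{f^i(v):i\geq0\}$ contains no critical point. For such a point we write
\[
v_i=f^i(v),\qquad D_i=(f^i)'(v).
\]
Theorem \ref{mane} gives $|D_l|\geq\kappa\lambda^{l-i}|D_i|$ for $0\le i\leq l$, with some $\kappa>0$ and $\lambda>1$. Summing geometric series, we find $M=M(v)$ such that
\begin{equation}\label{sums}
\sum_{i\geq0}\frac1{|D_i|}\leq M,\qquad
\sum_{i<l}\frac{|D_i|^2}{|D_{i+1}|}\leq M|D_l|\quad\text{for all } l\geq 1.
\end{equation}

Let $c\in\Crit(f)\cap J$. Since $\omega(c)$ contains no critical point, the orbit of $c$ visits $\Crit(f)$ only finitely many times. Let $c^*=f^{k-1}(c)$, where $k\geq1$, be the last visit. Then $v=f^k(c)$ is expanding, and we define
\begin{equation}\label{Lc}
L_c(u)=u(c^*)+\sum_{i\geq0}\frac{u(v_i)}{D_{i+1}}.
\end{equation}
The series converges for every function $u$ bounded on $J$, and in particular for every $u\in T_f\Rat_d$. The symbols $k$, $c^*$ and $v$ will have this meaning whenever a critical point $c\in J$ is under discussion.

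The first lemma takes care of multiple critical points and of critical points that are mapped to one another.

\begin{Lem}\label{taylor}
Let $a\in\C^m$ and let $r_j>0$ tend to $0$. If $c_j\in\Crit(f_{r_ja})$ and $c_j\to c\in\Crit(f)\cap J$, then
\[
f_{r_ja}^k(c_j)=v+r_j\dot f_a(c^*)+o(r_j).
\]
\end{Lem}

\begin{proof}
We have $f'(c_j)=f'(c_j)-f_{r_ja}'(c_j)=O(r_j)$. The power series of $f$ at $c$ shows that $f(z)-f(c)=O(|z-c|\,|f'(z)|)$ as $z\to c$. Hence $f(c_j)=f(c)+o(r_j)$, and
\[
f_{r_ja}(c_j)=f(c_j)+r_j\dot f_a(c_j)+O(r_j^2)=f(c)+r_j\dot f_a(c)+o(r_j).
\]
This is the claim if $k=1$. If $k>1$, it implies $f_{r_ja}^{k-1}(c_j)=c^*+O(r_j)$. Apply $f_{r_ja}$ once more and use $f'(c^*)=0$.
\end{proof}

The second lemma takes us to the large scale.

\begin{Lem}\label{rescale}
Let $v$ be expanding and $R>0$. Every sequence of positive numbers tending to $0$ has a subsequence $r_j$ such that, for suitable integers $n_j\geq 0$, the functions
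\[
\Phi_j(w,a)=f_{r_ja}^{n_j}(v+r_jw),\qquad |w|<R,\quad |a|<1,
\]
converge locally uniformly to a holomorphic function $\Phi$ whose differential at the origin is
\begin{equation}\label{diff}
(w,a)\mapsto\tau\biggl(w+\sum_{i\geq0}\frac{\dot f_a(v_i)}{D_{i+1}}\biggr)
\quad\text{for some }\tau\neq0.
\end{equation}
\end{Lem}

\begin{proof}
By Taylor's formula there are $\rho,C>0$ such that
\begin{equation}\label{step}
|f_b(z+h)-f(z)-f'(z)h|\leq C(|h|^2+|b|)
\end{equation}
for $z\in J$ and $|h|,|b|\leq\rho$. Put $K=R+CM+1$ and $\delta=\min\{\rho/K,\,1/(CMK^2)\}$. For $0<r\leq\delta$, let $n=n(r)$ be the largest integer such that $r|D_i|\leq\delta$ for all $i\leq n$. Then $n\to\infty$ as $r\to0$, and
\begin{equation}\label{scale}
\delta/\max_J|f'|\leq r|D_n|\leq\delta.
\end{equation}

Given $|w|<R$ and $|a|<1$, put $h_i=f_{ra}^i(v+rw)-v_i$. We claim that
\[
|h_l|\leq Kr|D_l|\qquad\text{for }0\leq l\leq n.
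\]
This is clear for $l=0$. Suppose that it holds for all indices $i<l$. Then $|h_i|\leq K\delta\leq\rho$ for these indices, and $|ra|\leq\rho$. So \eqref{step} and \eqref{sums} give
\begin{align*}
\frac{|h_l|}{r|D_l|}
&=\biggl|w+\sum_{i<l}\frac{h_{i+1}-f'(v_i)h_i}{rD_{i+1}}\biggr|
\leq R+C\sum_{i<l}\frac{K^2r|D_i|^2+1}{|D_{i+1}|}\\
&\leq R+CMK^2\delta+CM\leq K,
\end{align*}
which proves the claim.

Thus the functions $f_{ra}^{n}(v+rw)$ take values within distance $\rho$ of $J$, so they are holomorphic and uniformly bounded. By the chain rule, their differentials at the origin are
\[
(w,a)\mapsto rD_n\biggl(w+\sum_{i<n}\frac{\dot f_a(v_i)}{D_{i+1}}\biggr).
\]
By Montel's theorem and \eqref{scale}, there is a subsequence along which the functions converge and $rD_n$ tends to some $\tau\neq0$.
\end{proof}

\section{Conclusion and proof of Theorem \ref{familythm}}

We need two facts about the unperturbed map.

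\begin{Lem}\label{area}
The set $J$ has zero area.
\end{Lem}

\begin{proof}
Let $P$ be the closure of the union of all critical orbits. It contains the attracting cycles, since each of them attracts a critical point. The critical orbits in $F$ do not accumulate on $J$, and each critical orbit in $J$ contains an expanding point. Hence $f^N(P\cap J)$ contains no critical point if $N$ is large.

Let $z\in J$ be outside the countable set of points whose orbits meet $\Crit(f)$. We claim that, for some $r_j\to0$ and $n_j$, the functions $f^{n_j}(z+r_jw)$ converge locally uniformly on $|w|<1$ to a non-constant holomorphic function $\phi$.

If $\omega(z)\subset P$, then $\omega(z)=f^N(\omega(z))$ contains no critical point. So $z$ is expanding, and the claim follows by putting $a=0$ in Lemma \ref{rescale}.

Otherwise there are a disk $B(y,3\varepsilon)$ disjoint from $P$ and times $n_j\to\infty$ with $f^{n_j}(z)\in B(y,\varepsilon)$. The inverse branch of $f^{n_j}$ taking $f^{n_j}(z)$ to $z$ is defined and univalent on $B(f^{n_j}(z),\varepsilon)$. It omits $\infty$, whose orbit lies in $P$. By Koebe's one-quarter theorem,
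\[
f^{n_j}(B(z,r_j))\subset B(y,2\varepsilon),\qquad\text{where } r_j=\frac{\varepsilon}{4|(f^{n_j})'(z)|}.
\]
Here $r_j\to0$, because there are points of $F$ arbitrarily close to $z$, and the orbit of each visits $B(y,2\varepsilon)$ only finitely many times. The functions $f^{n_j}(z+r_jw)$ are uniformly bounded and their derivatives at $0$ have modulus $\varepsilon/4$. Montel's theorem gives the claim.

Since $\phi$ is open and $J$ is nowhere dense, $\phi$ maps some closed disk $\Delta\subset B(0,1)$ into $F$. Then $z+r_j\Delta\subset F$ for large $j$, so $z$ is not a density point of $J$. The lemma follows from Lebesgue's density theorem.
\end{proof}

\begin{Lem}\label{transv}
For each $c\in\Crit(f)\cap J$, the functional $L_c$ is non-zero on $T_f\Rat_d$.
\end{Lem}

\begin{proof}
Write $f=p/q$ in lowest terms. If $p_1,q_1$ are polynomials of degree at most $d$, the curve $(p+tp_1)/(q+tq_1)$ has tangent vector $(p_1q-pq_1)/q^2$. The kernel of the linear map $(p_1,q_1)\mapsto p_1q-pq_1$ is spanned by $(p,q)$, so its image has dimension $2d+1$. Hence $u\in T_f\Rat_d$ whenever $q^2u$ is a polynomial of degree at most $2d$.

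Let $y\in F\cap\C$ be neither a critical value nor $f(\infty)$, and put
\[
u_y(z)=\frac1{f(z)-y}-\sum_{f(x)=y}\frac{f'(z)}{f'(x)^2(z-x)}.
\]
The simple poles at the points $x$ cancel, so $q^2u_y$ has no poles in $\C$. It is $O(|z|^{2d})$ at infinity, since $p-yq$ has degree $d$. Therefore $u_y\in T_f\Rat_d$.

Consider the finite complex measure $\nu=\sum_{i\geq0}D_i^{-1}\delta_{v_i}$ on $J$ and its Cauchy transform
\[
H(y)=\sum_{i\geq0}\frac1{D_i(v_i-y)}.
\]
By \eqref{sums} the series converges in $L^1_{\mathrm{loc}}(\C)$, so $\bar\partial H=-\pi\nu$ as distributions. Substituting $u_y$ in \eqref{Lc}, and using $f'(c^*)=0$ and $f'(v_i)/D_{i+1}=1/D_i$, we get
\[
L_c(u_y)=H(y)-\sum_{f(x)=y}\frac{H(x)}{f'(x)^2}.
\]

Suppose that $L_c=0$. Then, by Lemma \ref{area},
\begin{equation}\label{push}
|H(y)|\leq\sum_{f(x)=y}\frac{|H(x)|}{|f'(x)|^2}\qquad\text{for almost every } y\in\C.
\end{equation}
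Choose an open neighbourhood $U$ of the attracting cycles with $f(U)\subset U$ and $\overline U\subset F$. Its complement $E$ is a compact neighbourhood of $J$ in $\C$, and the sets $f^{-n}(E)$ decrease to $J$. Integrating \eqref{push} with respect to area and changing variables gives
\[
\int_E|H|\leq\int_{f^{-1}(E)}|H|\leq\dots\leq\int_{f^{-n}(E)}|H|\longrightarrow\int_J|H|=0.
\]
So $H$ vanishes almost everywhere near $J$, and hence $\nu=0$. But $\nu(\{v\})$ equals $1$ if $v$ is not periodic, and equals $(1-1/D_s)^{-1}\neq0$ if $v$ has minimal period $s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{familythm}]
The functionals \eqref{Lc} are non-zero by Lemma \ref{transv}. Assume that none of the forms $a\mapsto L_c(\dot f_a)$ vanishes identically. Let $\B$ be the open unit ball of $\C^m$. It suffices to show that every sequence of radii $r_j\to0$ has a subsequence along which
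\begin{equation}\label{goal}
\operatorname{vol}\{a\in\B: f_{r_ja}\text{ is not hyperbolic}\}\longrightarrow0.
\end{equation}

Choose $R$ such that $|\dot f_a|<R$ on $J$ for all $a\in\B$. For each $c\in\Crit(f)\cap J$ in turn, apply Lemma \ref{rescale} to $v=f^k(c)$. We obtain one subsequence, still called $r_j$, and for each $c$ times $n_{c,j}$ and functions $\Phi_{c,j}\to\Phi_c$. Put
\[
\psi_c(a)=\Phi_c\bigl(\dot f_a(c^*),a\bigr),\qquad a\in\B.
\]
By \eqref{Lc} and \eqref{diff}, the differential of $\psi_c$ at $0$ is a non-zero multiple of $a\mapsto L_c(\dot f_a)$. So the holomorphic function $\psi_c$ is a submersion outside a proper analytic subset of $\B$. By Lemma \ref{area}, $\psi_c^{-1}(J)$ has zero volume. Thus almost every $a\in\B$ satisfies $\psi_c(a)\in F$ for all $c\in\Crit(f)\cap J$. Fix such an $a$ and write $g_j=f_{r_ja}$. We show that $g_j$ is hyperbolic for all large $j$.

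Note first that if $z_j\to z\in F$, then $z_j$ lies in an attracting basin of $g_j$ for large $j$. Indeed, some $f^l(z)$ lies in an open spherical disk $V$ with $f^s(\overline V)\subset V$ for some $s\geq 1$. For large $j$ we still have $g_j^l(z_j)\in V$ and $g_j^s(\overline V)\subset V$, and the Schwarz lemma applies.

Now suppose that, for infinitely many $j$, the map $g_j$ has a critical point $c_j$ which lies in no attracting basin. Along a subsequence, $c_j$ converges to a critical point $c$ of $f$. By the previous paragraph, $c\in J$. Lemma \ref{taylor} then gives
\[
g_j^{\,n_{c,j}+k}(c_j)=\Phi_{c,j}\bigl(\dot f_a(c^*)+o(1),\,a\bigr)\longrightarrow\psi_c(a)\in F.
\]
So for large $j$ an iterate of $c_j$ lies in an attracting basin of $g_j$, a contradiction.

Hence, for almost every $a\in\B$, the map $f_{r_ja}$ is hyperbolic for all large $j$. Dominated convergence gives \eqref{goal}. This proves Theorem \ref{familythm}, and with it Theorem \ref{mainthm}.
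\end{proof}

\end{document}
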